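# Limits on a Strong Electroweak Sector from an Exact Treatment of $e^+e^-\to\gamma\gamma+E\!\!\!/$ and of Boson Pair Production

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that in hidden local symmetry models of a strong electroweak sector, the tree amplitude for $e^+e^-\to\nu\bar\nu$ plus any number of photons is fixed by the four-fermion amplitudes. For heavy resonances, precision data then limit the deviation from the Standard Model to 0.4% for any cuts. In particular, LEP2 could not test in this channel the line $b\simeq2(g/g'')^2$ that precision data leave open in the BESS model. On that line, $WZ$ production is described by a constant anomalous coupling both below and above the resonance. CMS data then give $g/g''<0.132$ and $b<0.037$ for every $M_V\ge400$ GeV, whatever the decays of $V$. This halves the range of $b$ allowed by $W$ pair production at LEP2. We also bound the full two-dimensional region for $400\le M_V\le700$ GeV.

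---

Events with two photons and missing energy were sought at LEP2 mainly as a signal of supersymmetry. Zerwekh and Rosenfeld [1] observed that the vector bosons of a strong electroweak sector also contribute to them. They computed $e^+e^-\to\gamma\gamma\nu\bar\nu$ numerically in the BESS model [2], at $M_V=400$ GeV and $\sqrt s=194$ GeV. They concluded that a measurement with 20–80% accuracy would give bounds complementary to those from precision data.

The question has outlived the discovery of the Higgs boson, because a light scalar can coexist with such resonances. With massless fermions, a neutral scalar enters none of the tree amplitudes considered here. Precision data constrain essentially one combination of the two BESS couplings, so a second observable is needed to bound the allowed region.

In this letter we solve the problem of Ref. [1] analytically and find that the photon channel cannot be that observable. We then show that boson pair production at the LHC can, even when the resonance is too light for an effective operator description. All numbers follow from the displayed formulas and from published intervals.

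We work with $N+1$ triplets $A_i^a$ and a hypercharge field $B$, in unitary gauge and with the couplings absorbed in the fields:

$$
\begin{aligned}
\mathcal L={}&-\frac14\sum_{i=0}^N K_i(F^a_{i\,\mu\nu})^2-\frac{B_{\mu\nu}^2}{4g'^2}
+\frac12\sum_{ij}\mu_{ij}(A_i^a-\delta^{a3}B)\cdot(A_j^a-\delta^{a3}B)\\
&+J_L^a\cdot\sum_i p_iA_i^a+J_Y\cdot B .
\end{aligned}\tag{1}
$$

Here $K_i=1/g_i^2$, the matrix $\mu$ is positive definite, and $\sum_ip_i=1$. The minimal BESS model is the case $N=1$ with

$$
K=\frac{(1,\,4x^2)}{g^2},\qquad
\mu=\frac{v^2}{4}\begin{pmatrix}1+\alpha&-2\alpha\\-2\alpha&4\alpha\end{pmatrix},\qquad
p=\frac{(1,\,b)}{1+b},\qquad x\equiv\frac{g}{g''}. \tag{2}
$$

Several bounds on this model are known. Precision data measure $x^2-b/2$ [3]. This combination vanishes when the charged resonances decouple from the fermions, a condition called ideal delocalization [4]. Such models have $\Delta\kappa_\gamma=0$ and $\Delta g_1^Z=\Delta\kappa_Z$, and the LEP2 limit $\Delta g_1^Z<0.028$ was applied to them in Refs. [5,6]. For $\alpha=1$ it gives $M_V>380$ GeV [6], or about 320 GeV in a fuller treatment [7]. The final LEP2 limit is $\Delta g_1^Z<0.021$ [8].

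At the LHC, resonance searches have been applied to the case $b=0$ [9]. Searches in vector boson fusion [10] also reach fermiophobic triplets, with a sensitivity that depends on the mass and the branching ratio. Limits from non-resonant diboson tails are normally applied only to resonances heavier than the energies probed [11]. We will remove this restriction.

We first diagonalize the charged sector. Let $\mu w^{(n)}=M_n^2Kw^{(n)}$ with $\sum_iK_iw_i^{(n)}w_i^{(m)}=\delta_{nm}$. The mode $n=0$ is the $W$, and we write $w=w^{(0)}$. Define

$$
f_n=\sum_ip_iw_i^{(n)},\qquad k_n=\sum_iK_iw_i^{(n)},\qquad h_n=\sum_iK_iw_i^{(n)}w_i^2 . \tag{3}
$$

The $f_n$ are the couplings to fermions. Completeness gives

$$
\sum_nk_nw_i^{(n)}=1,\qquad \sum_nf_nh_n=\sum_ip_iw_i^2,\qquad
\epsilon\equiv f_0k_0-1=-\sum_{n\ge1}f_nk_n . \tag{4}
$$

We call the model *ideal* if $f_n=0$ for all $n\geq1$.

For the BESS model we take $x$, $b$ and the charged mass $M_V=M_1$ as parameters, with $x\le1$ and $M_V\ge400$ GeV. The second row of the eigenvalue equation reads $w_1^{(n)}/w_0^{(n)}=1/[2(1-M_n^2/m^2)]$, where $m^2=\alpha v^2g''^2/4$. Together with orthogonality it gives

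$$
w=\frac{g\,(1,\,u)}{\sqrt D},\qquad w^{(1)}=\frac{g}{\sqrt D}\Big(-2xu,\frac1{2x}\Big),\qquad
u=\frac12+u(1+2x^2u)\frac{M_W^2}{M_V^2}. \tag{5}
$$

Here $D=1+4x^2u^2$, and $u$ is the root between $0.5$ and $0.55$. It follows that

$$
\epsilon=\frac{(1-u)(4x^2u-b)}{(1+b)D}\simeq x^2-\frac b2 . \tag{6}
$$

The model is ideal on the line $b=4x^2u$.

In the neutral sector we write $A_i^3=\sum_nw_i^{(n)}a_n$. The mass term becomes $\frac12\sum_nM_n^2(a_n-k_nB)^2$, and the transverse field equations with sources $j_n,j_B$ are

$$
(q^2-M_n^2)a_n+M_n^2k_nB=j_n,\qquad
\frac{q^2}{g'^2}B+\sum_nM_n^2k_n(a_n-k_nB)=j_B. \tag{7}
$$

A fermion has $j_n=T_3f_n$ and $j_B=Y$. Eliminating $a_n$ gives the complete neutral exchange between two fermions:

$$
\mathcal N(q^2)=T_3T_3'\,G+\frac{(Y-T_3P)(Y'-T_3'P)}{q^2\,\Pi}, \tag{8}
$$

$$
G=\sum_n\frac{f_n^2}{q^2-M_n^2},\qquad P=\sum_n\frac{f_nk_nM_n^2}{q^2-M_n^2},\qquad
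\Pi=\frac1{g'^2}-\sum_n\frac{k_n^2M_n^2}{q^2-M_n^2}.
$$

The function $G$ is also the charged-current exchange. The $Z$ pole is at $\Pi(M_Z^2)=0$, and its residue gives $\sin^2\theta_{\rm eff}=1/[1+P(M_Z^2)]$. With $s_W^2=1-M_W^2/M_Z^2$, the BESS model therefore obeys

$$
\frac{s_W^2}{\sin^2\theta_{\rm eff}}=1+\epsilon\,\frac{M_V^2-M_W^2}{M_V^2-M_Z^2}. \tag{9}
$$

To first order, and up to terms suppressed by $M_W^2/M_V^2$, one has $\epsilon=\alpha_{\rm em}S/(4\sin^2\theta_W)$. The fit $S=-0.05\pm0.07$ [12] has $U=0$, $T$ free and a standard Higgs boson. Its 95% interval lies inside the strip

$$
-0.002<\epsilon<0.001, \tag{10}
$$

which we adopt as the precision constraint.

We now turn to $e^+e^-\to\nu\bar\nu$ with any number of photons. A tree diagram has two fermion lines joined by one massive boson line. Every other branch is an external photon, since no vertex contains photons and exactly one massive boson. Neutral bosons do not radiate, since every cubic or quartic vertex contains a charged pair.

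A photon field $\mathcal A$ corresponds to $A_i^3=B=\mathcal A$. In this background the terms quadratic in the charged fields are

$$
\sum_iK_i\Big[-\tfrac12|D_\mu W_{i\nu}-D_\nu W_{i\mu}|^2-i\mathcal A^{\mu\nu}W^+_{i\mu}W^-_{i\nu}\Big]+\sum_{ij}\mu_{ij}W_i^+\cdot W_j^- . \tag{11}
$$

Only the matrices $K$ and $\mu$ appear, so the modes $w^{(n)}$ diagonalize Eq. (11) for every $\mathcal A$. Each charged boson thus has the photon vertices of the standard $W$, and no photon changes $n$. For electron helicity $h$ the amplitude is

$$
\mathcal M_h=\mathcal N_h(q^2)\,\mathcal E_h+\delta_{hL}\,\delta_{\nu\nu_e}\sum_nf_n^2\,\mathcal C(M_n). \tag{12}
$$

Here $q^2$ is the squared $\nu\bar\nu$ mass and $\mathcal E_h$ is the QED factor for radiation from the electron line. The kernel $\mathcal C(M)$ is the standard $W$ exchange amplitude, with its fermion coupling removed and $M_W$ replaced by $M$. Hence **two models of the form (1) with the same four-fermion amplitudes have the same amplitudes for neutrinos plus any number of photons.**

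To make this quantitative we use the measure of Ref. [1],

$$
\delta\sigma=\frac{\sigma-\sigma_{SM}}{\sigma_{SM}}. \tag{13}
$$

Both cross sections are evaluated with the same measured $e$, $G_F$, $M_W$, $M_Z$ and $\Gamma_Z$. The cuts are arbitrary, so those of Ref. [1], $|\cos\theta_\gamma|<0.7$ and $E_\gamma>1.75$ GeV, are included.

Suppose that the charged term $C$ in Eq. (12) is standard, and that the neutral terms $N_h$ are multiplied by $1+a_h(q^2)$. The standard squared amplitude, summed over neutrino flavors, is

$$
|N_L+C|^2+2|N_L|^2+3|N_R|^2 .
$$

The change in the amplitudes has squared norm $3a_L^2|N_L|^2+3a_R^2|N_R|^2$. This is at most $a^2$ times the expression above, with $a$ defined below. The triangle inequality in the space of accepted events gives

$$
\big|\sqrt{1+\delta\sigma}-1\big|\le a\equiv\sup_{q^2}\max\Big(\sqrt{3/2}\,|a_L|,\;|a_R|\Big). \tag{14}
$$

The charged term is standard in two cases: in the heavy limit, $M_n\to\infty$ for $n\ge1$ at fixed $f_n$ and $k_n$, and in ideal models with any masses. In both cases $f_0^2=4\sqrt2G_FM_W^2$ and

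$$
G=\frac{f_0^2}{q^2-M_W^2},\qquad 1+P=\frac{(1+\epsilon)q^2}{q^2-M_W^2},\qquad
\Pi=k_0^2\Big[\frac1\tau-\frac{M_W^2}{q^2-M_W^2}\Big],
$$

where $k_0^2/\tau=1/g'^2+\sum_{n\ge1}k_n^2M_n^2/(M_n^2-q^2)$. For a final neutrino, Eq. (8) becomes

$$
\mathcal N=\frac{f_0^2}{2}\;\frac{(1+\tau)T_3-\tau Q/(1+\epsilon)}{q^2-(1+\tau)M_W^2},
\qquad \tau(M_Z^2)=\tau_0\equiv\frac{M_Z^2}{M_W^2}-1=0.287 . \tag{15}
$$

In the heavy limit $\tau=\tau_0$. Then $a_R=-\epsilon/(1+\epsilon)$ and $a_L=-a_Rs_W^2/(\frac12-s_W^2)=-0.806\,a_R$. Since $0.806\sqrt{3/2}<1$,

$$
\big|\sqrt{1+\delta\sigma}-1\big|\le\frac{|\epsilon|}{1+\epsilon}. \tag{16}
$$

This holds for any $N$, and a right-handed electron beam saturates it. In the strip (10) it gives $|\delta\sigma|<0.41\%$. A 20% deviation would need $|\epsilon|>0.08$.

On the ideal BESS line at finite $M_V$ we have $1/\tau-1/\tau_0=(q^2-M_Z^2)\xi$, with

$$
\xi=\frac{4x^2(1-u)^2}{(1+b)^2}\,\frac{M_V^2}{(M_V^2-q^2)(M_V^2-M_Z^2)} .
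$$

Substitution in Eq. (15) gives

$$
a_R=-\frac{\tau_0\xi\,(q^2-M_W^2)}{1+\tau_0\xi(q^2-M_W^2)},\qquad
a_L=\frac{\tau_0^2\xi\,(q^2-2M_W^2)}{(1-\tau_0)\,[1+\tau_0\xi(q^2-M_W^2)]}. \tag{17}
$$

For $0\le q^2\le(194\ {\rm GeV})^2$ we have $\xi\le8.7\times10^{-6}x^2\ {\rm GeV}^{-2}$. Thus $|a_R|\le0.078x^2$ and $|a_L|\le0.025x^2$, and

$$
|\delta\sigma|\le0.17\,(g/g'')^2 . \tag{18}
$$

At the benchmark of Ref. [1], a 20% measurement therefore excludes no point of the ideal line with $g''\geq g$. The complementarity reported there does not survive a comparison at equal measured inputs.

To bound the line we need a vertex that is not fixed by electromagnetism. Consider $q\bar q\to W^+W^-$. All cubic vertices in Eq. (1) have the Yang–Mills form, and the $W$ pair acts in Eq. (7) as the source $j_n=h_n$, $j_B=0$. The $s$-channel diagrams add up to one Yang–Mills vertex multiplied by

$$
T_3\sum_n\frac{f_nh_n}{s-M_n^2}+(Y-T_3P)\,B(s)\;\equiv\;T_3f_0^2\,\frac{1+d(s)}{s-M_W^2}+(Y-T_3P)\,B(s). \tag{19}
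$$

Here $B(s)$ solves Eq. (7) and contains all the neutral poles. By Eq. (4),

$$
d(s)=\frac{\sum_ip_i(w_i-f_0)^2}{f_0^2}+\sum_{n\ge1}\frac{f_nh_n}{f_0^2}\,\frac{M_n^2-M_W^2}{s-M_n^2}. \tag{20}
$$

In an ideal model $d$ is a constant, the relative variance of the $W$ profile. In the BESS model, Eq. (5) gives

$$
d(s)=\frac1{(1+bu)^2}\Big[b(1-u)^2+\epsilon\,u(1+b)^2\,\frac{M_V^2-M_W^2}{s-M_V^2}\Big]. \tag{21}
$$

The same function governs $q\bar q'\to WZ$. From Eq. (7), the $Z$ profile normalized to $B=1$ is

$$
z_i=\sum_nw_i^{(n)}\frac{k_nM_n^2}{M_n^2-M_Z^2}.
$$

The $Z$ couples to quarks as $T_3\bar z+Y$, with $\bar z=\sum_ip_iz_i=-P(M_Z^2)$. The $s$-channel vertex is multiplied by

$$
\sum_n\frac{f_n\sum_iK_iw_i^{(n)}w_iz_i}{s-M_n^2}\equiv f_0\bar z\,\frac{1+\Delta(s)}{s-M_W^2}.
$$

This is the standard amplitude with $\Delta g_1^Z=\Delta\kappa_Z=\Delta(s)$, in the notation of Ref. [13].

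For $N=1$, the first relation in Eq. (4) gives $z_i=\bar z-k_0(w_i-f_0)\lambda/\tau_0$, and $\bar z=-(1+\epsilon\lambda)/\tau_0$. Therefore

$$
\Delta(s)=\frac{(1+\epsilon)\lambda}{1+\epsilon\lambda}\,d(s),\qquad
\lambda=\frac{M_Z^2}{M_W^2}\,\frac{M_V^2-M_W^2}{M_V^2-M_Z^2}. \tag{22}
$$

For $\epsilon=0$ and $\alpha=1$, the leading term is the result $M_Z^2/(2M_V^2)$ of Ref. [6].

On the ideal line, $\Delta$ is exactly independent of $s$. The resonance is absent from this process and does not soften the amplitude above $M_V$. The quark couplings are standard, apart from a common factor for the $Z$ that differs from one by less than $0.004x^2$, by Eq. (17). **Limits on a constant anomalous coupling from $WZ$ production thus apply for every mass, width and decay pattern of $V$.**

CMS finds $-2.5<c_W/\Lambda^2<0.3\ {\rm TeV}^{-2}$ at 95% CL from leptonic $WZ$ events [14], where $\Delta g_1^Z=c_WM_Z^2/(2\Lambda^2)$. Sign conventions for $c_W$ vary, so we use the endpoint of larger modulus and obtain $\Delta<0.0104$. The independent fit of Ref. [15] gives a similar value, $0.011$.

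Our relation $\Delta\kappa_Z=\Delta g_1^Z$ corresponds to $c_B=-c_W$ rather than $c_B=0$. The difference does not affect the leading amplitude, and it is more than ten times smaller than the sensitivity of Ref. [14] to $c_B$. Solving Eqs. (5), (21) and (22) with $b=4x^2u$ gives

$$
g/g''<0.132,\qquad b<0.037\qquad(\text{ideal line, any }M_V\ge400\ {\rm GeV}). \tag{23}
$$

The limit on $g/g''$ is weakest at 400 GeV and tends to $0.129$ for large $M_V$.

Off the line, $d(s)$ has a pole, so we use data that lie above it. The semileptonic CMS search [16] selects $WW$ and $WZ$ events with mass above 900 GeV and finds $-2.00<c_W/\Lambda^2<2.65\ {\rm TeV}^{-2}$. To use it we must control the neutral resonance in $WW$.

At these energies the effect is carried by longitudinal pairs, up to relative corrections of order $M_W^2/s$. Their amplitudes follow from Refs. [11,13]. The $WZ$ amplitude is the standard one times $1-s\Delta/M_Z^2$. The $WW$ amplitude is proportional to

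$$
\sin\theta\,\big[2T_3F+(Y-T_3P)\,y\big],\qquad F=1-\frac{s\,d}{M_W^2},
$$

where $y$ is proportional to $B(s)$. The Standard Model has $F=1$ and $y=2g'^2/g^2\simeq0.6$.

Let $L_u\ge L_d$ be the up-type and down-type quark luminosities, and put $Y_{u,d}=\frac16\mp\frac P2$. In the cases used here $0<P<0.02$. Summing over both quark chiralities, the rate is

$$
R=L_u\Big(|F+Y_uy|^2+\tfrac49|y|^2\Big)+L_d\Big(|F-Y_dy|^2+\tfrac19|y|^2\Big).
$$

Minimizing over all complex $y$ gives

$$
R\ge|F|^2\Big[L_u+L_d-\frac{(L_uY_u-L_dY_d)^2}{L_u(Y_u^2+\frac49)+L_d(Y_d^2+\frac19)}\Big]\ge\frac{15}{16}(L_u+L_d)|F|^2 . \tag{24}
$$

The last step uses $|L_uY_u-L_dY_d|\le L_u/6$ and the fact that the denominator exceeds $4L_u/9$. Thus no hypercharge form factor, resonant or not, can remove more than $1/16$ of the rate due to $F$.

The hypothesis excluded by CMS has standard $y$ and constant $d=d_0=c_WM_W^2/(2\Lambda^2)=0.0086$. Put $X=sd_0/M_W^2$. This hypothesis has an excess over the Standard Model only where $X>2$, and there its rate is at most $(L_u+L_d)[(X-1)^2+0.2]$. For $X\ge2$,

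$$
\tfrac{15}{16}(1.1X-1)^2>(X-1)^2+0.2,
$$

with more than 10% to spare. A model with $d(s)\ge1.1\,d_0$ throughout the selected range therefore has more $WW$ events wherever that hypothesis has an excess. By Eq. (22) the same holds for $WZ$.

As is usual in a reinterpretation, we regard such a model as excluded too. Allowed points must then satisfy

$$
\inf_{\sqrt s\ge900\ {\rm GeV}}d(s)<1.1\,d_0=0.0094 . \tag{25}
$$

The mass ratio in Eq. (21) is at most $0.24$ for $M_V=400$ GeV and $1.52$ for $M_V=700$ GeV. With $\epsilon>-0.002$, Eq. (25) gives $b<0.045$ and $b<0.048$ respectively. By Eq. (6), the largest allowed $x$ is $0.147$, reached at $M_V=400$ GeV and $\epsilon=0.001$. The strip (10) is therefore cut down to

$$
g/g''<0.15,\qquad b<0.05\qquad(400\le M_V\le700\ {\rm GeV}). \tag{26}
$$

Table 1 compares these limits with the earlier ones.

The $WZ$ bound extends to whole towers of resonances. Take an ideal linear chain with link scales $v_j$, $j=1,\dots,N+1$, and define $v^{-2}=\sum_jv_j^{-2}$ and $r_i=v^2\sum_{j>i}v_j^{-2}$. We work to leading order in $g^2/g_i^2$ and $M_Z^2/M_1^2$, where $g=g_0$. Then $w_i=gr_i$, $p_i=g^2K_ir_i$ for $i\ge1$, and $\Delta=dM_Z^2/M_W^2$.

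The heavy modes are those of the chain with both ends fixed, whose inverse mass matrix has diagonal entries $4r_i(1-r_i)/v^2$. Hence

$$
d=g^2\sum_{i\ge1}K_ir_i(1-r_i)^2,\qquad \sum_{n\ge1}\frac1{M_n^2}=\frac4{v^2}\sum_{i\ge1}K_ir_i(1-r_i).
$$

If the chain is symmetric under $r\to1-r$, one factor $1-r_i$ in the first sum can be replaced by $\frac12$. This gives

$$
\Delta=\frac{M_Z^2}{2}\sum_{n\ge1}\frac1{M_n^2},\qquad\text{so that}\qquad \sum_{n\ge1}\frac1{M_n^2}<2.5\ {\rm TeV}^{-2}. \tag{27}
$$

The lightest resonance must then be heavier than about 630 GeV for any such chain, and about 810 GeV for the flat tower $M_n=nM_1$. The published LEP2 values are 380 GeV for one resonance [6] and 500 GeV for the flat tower [5].

These results have the following limitations.

- The LHC bounds assume that Eq. (1) holds at tree level up to the few TeV probed. Any heavy fermions that generate $b$ must lie above that range.
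- We have not bounded the region off the ideal line for $M_V>700$ GeV, where the pole approaches or enters the selected mass range.
- Off the line at finite $M_V$, Eq. (12) is exact, but we have not proved a bound like Eq. (16).
- Resonance searches [10] can be stronger than Eq. (23) at particular masses if $V$ decays mostly to $WZ$.
- We have not used the numerical intervals of the newest diboson analyses [17,18]. Equations (22) and (25) apply to them once the limit and the mass threshold are replaced.

In conclusion, photons with missing energy probe a strong sector of the form (1) only through its four-fermion amplitudes. For heavy resonances, the allowed effect is about fifty times smaller than the best accuracy considered in Ref. [1]. The direction left open by precision data is instead bounded by boson pair production. Along it, the LHC limit holds at every resonance mass and improves the LEP2 bounds on $b$ and $(g/g'')^2$ by a factor of two.

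**Table 1:** Upper limits on the BESS couplings. The LEP2 rows are obtained by inserting the quoted limits in Eqs. (21) and (22).

| Input | Region | $g/g''$ | $b$ |
|---|---|---|---|
| $\gamma\gamma+E\!\!\!/$ at 20%, Eq. (18) | ideal line, $M_V\ge400$ GeV | none for $g''\ge g$ | none |
| LEP2, $\Delta g_1^Z<0.028$ [5,6] | ideal line, $M_V=400$ GeV | 0.22 | 0.105 |
| LEP2, $\Delta g_1^Z<0.021$ [8] | ideal line, $M_V=400$ GeV | 0.19 | 0.076 |
| CMS $WZ$, Eq. (23) | ideal line, any $M_V\ge400$ GeV | **0.132** | **0.037** |
| CMS $WW+WZ$, Eq. (26) | whole strip, 400–700 GeV | **0.15** | **0.05** |
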